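\documentclass[final]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{example}{Example}[section]

\def\RR{\mathbb R}
\def\EE{\mathcal E}
\def\UE{\underline{\mathcal E}}
\def\BE{\mathbb E}
\def\PP{\mathbb P}
\def\LL{\mathcal L}
\def\QQ{\mathcal Q}
\def\VV{\mathbf V}
\def\vol{\operatorname{vol}}
\def\one{\mathbf 1}

\title{Consensus-Based Optimization on Compact Manifolds:\\ Global Convergence with a Fixed Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Consensus-Based Optimization on a compact manifold converges to global minimizers with a fixed number $N\geq2$ of particles and constant parameters. We identify an explicit window for the noise strength in which the swarm expands at large scales and contracts at small ones. In this window the particles almost surely reach consensus, and the consensus approaches the set of global minimizers in probability as the inverse temperature grows. The manifold, the set of minimizers and the initial positions are arbitrary, as long as the particles do not all start at one point. The cost function may be any smooth function without plateaus and, for two particles and part of the window, any Lipschitz function without plateaus. In dimension $n$ the window is nonempty whenever $N\leq n/5$. For two particles it is $(n-2)/2<2\lambda/\sigma^2<n-2$, and it is optimal up to its right endpoint. No mean-field limit is used.
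\end{abstract}

\section{Introduction}

Metaheuristics such as Particle Swarm Optimization \cite{KE} and Simulated Annealing \cite{KGV} search for the global minimum of a nonconvex function using only its values. Consensus-Based Optimization (CBO) was introduced in Refs.~\cite{PTTM,CCTT} as a method of this kind that is simple enough to be analyzed. Its particles drift towards a weighted mean of their positions and diffuse with an amplitude proportional to their distance from that mean. Fornasier, Huang, Pareschi and S\"unnen \cite{FHPS1} formulated CBO on compact hypersurfaces and proved its well-posedness and mean-field limit. They left open the convergence to global minimizers on a general hypersurface, and they asked for an approach that would work on compact manifolds.

The guarantees obtained so far are mainly of two kinds. Those of the first kind take the number of particles to be large. In $\RR^d$, Ref.~\cite{FKR} proves global convergence under the condition $2\lambda>d\sigma^2$ on the drift and noise parameters. Refs.~\cite{BRV,GHKV} refine the passage to the particle system, and Refs.~\cite{BDP,HKS} treat modified dynamics over long times. On manifolds, convergence is known for the sphere with well-prepared data \cite{FHPS2}, for the Stiefel manifold \cite{HKKKY}, and for the mean-field equation of an intrinsic model localized in a convex geodesic ball \cite{HKP}. Results of the second kind keep the number of particles fixed. Refs.~\cite{HJK,HHK} use a noise common to all particles and bound the essential infimum of the final cost for well-prepared data. Ref.~\cite{GHN} studies consensus formation. Ref.~\cite{BHW} replaces the mean by the best particle and proves an alternative between consensus and optimality. To our knowledge, it has not been shown that a fixed number of particles following the original dynamics agree on a nearly optimal point with probability close to one, from a general initial configuration.

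In the present work we prove such a result for the problem
\begin{equation}
\UE:=\min_{v\in\Gamma}\EE(v)\,,
\end{equation}
where $\Gamma\subset\RR^d$ is a smooth, compact, connected submanifold without boundary, of dimension $n\geq3$. Let $P(v)$ be the orthogonal projection onto the tangent space at $v$, and let $H(v)=\Delta_\Gamma v$ be the mean curvature vector. The particles $V^i_t\in\Gamma$, $i\in[N]=\{1,\dots,N\}$, solve the It\^o system
\begin{equation}\label{cbo}
dV_t^i=-\lambda P(V_t^i)(V_t^i-m_t)dt+\sigma|V_t^i-m_t|P(V_t^i)dB_t^i+\frac{\sigma^2}{2}|V_t^i-m_t|^2H(V_t^i)dt\,.
\end{equation}
Here $\lambda,\sigma>0$, the $B^i$ are independent Brownian motions in $\RR^d$, and $m_t$ is the value at time $t$ of the consensus point
\begin{equation}\label{mean}
m=\sum_{i=1}^Nw_iV^i\,,\qquad w_i=\frac{e^{-\alpha\EE(V^i)}}{\sum_je^{-\alpha\EE(V^j)}}\,,\qquad \alpha\geq1\,.
\end{equation}

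\begin{example}
This setting includes
\begin{itemize}
\item closed hypersurfaces of any shape and topology. If $\gamma$ is the signed distance, then $P=I-\nabla\gamma\nabla\gamma^T$ and $H=-\Delta\gamma\nabla\gamma$, so \eqref{cbo} is exactly the model of Ref.~\cite{FHPS1};
\item flat tori, connected Stiefel and Grassmann manifolds and, by Nash's theorem, all closed connected Riemannian manifolds of dimension at least three.
\end{itemize}
\end{example}

We first explain informally why few particles can suffice. Put $\kappa=2\lambda/\sigma^2$ and take $N=2$. If the particles are much further apart than $1/\alpha$, the better one typically carries all the weight and stands still. At scales where $\Gamma$ looks flat, their distance is then a geometric Brownian motion whose logarithm has drift $\frac{\sigma^2}2(n-2-\kappa)$. If they are much closer than $1/\alpha$, the weights are equal, the total noise variance is halved, and the drift becomes $\frac{\sigma^2}2(\frac{n-2}2-\kappa)$. For $\kappa$ between the two critical values, the pair resists collapse at all large scales, but does collapse once a rare fluctuation makes it small enough. The wait for that fluctuation grows with $\alpha$, whereas the time needed to visit a neighborhood of the minimizers does not. Hence the search is completed before the system stops.

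For general $N$ the relevant thresholds are
\begin{equation}\label{thresholds}
\kappa_0=(n-2)\Big(1-\frac1N\Big)\,,\qquad \kappa_-=\kappa_0+\frac{2N-4}N\,,\qquad \kappa_+=\kappa_0+\frac{h_N}N\,,
\end{equation}
where
\[
h_2=n-2\,,\qquad h_N=\max_{0<q\leq(n-2)/2}(n-2-2q)N^{-1/q}\quad\mbox{for }N\geq3\,.
\]
Our main result, Theorem \ref{thmmain}, concerns the window $\kappa_-<\kappa<\kappa_+$. For large $\alpha$ the particles converge almost surely to a common point $V_\infty$, and
\begin{equation}\label{informal}
\lim_{\alpha\to\infty}\PP\big(\EE(V_\infty)>\UE+\varepsilon\big)=0\qquad\mbox{for every }\varepsilon>0\,,
\end{equation}
with $N$, $\lambda$, $\sigma$ and the initial positions held fixed. The theorem also bounds the failure probability and the running time. It applies to every smooth cost function whose level sets above the minimum have zero volume. For $N=2$ and $\kappa>n-3$, Lipschitz continuity may replace smoothness. The minimizer need not be unique, no growth condition is imposed near it, and the initial particles need not be close to it. Whenever $2\leq N\leq n/5$, one admissible choice is
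\begin{equation}\label{choice}
\sigma^2=\frac{2\lambda N}{n(N-1)}\,.
\end{equation}

The window lies outside the usual regime $2\lambda>n\sigma^2$, and for two particles this is necessary. If $N=2$ and $\kappa>n-2$, then \eqref{informal} fails for every nonconstant cost function when the particles start uniformly at random. If $\kappa\leq\kappa_0$, consensus never forms. For $\kappa<\kappa_0$ we show nevertheless, for every $N\geq2$, that the best particle is nearly optimal at each large time with high probability (Theorems \ref{thmcons} and \ref{thmoutside}).

Some of our tools are classical. Lyapunov functions that are small powers of a distance go back to Khasminskii \cite{Kh}. The use of $\sum_ie^{-\alpha\EE(V^i)}$, with a cancellation in its drift, is taken from Ref.~\cite{CCTT}. We also use two estimates of Krylov and of Krylov and Safonov, which are recalled in the Appendix. The new ingredients are a Lyapunov function that detects expansion whichever particle is the best, and estimates showing that the best value is very unlikely to increase appreciably before the swarm collapses.

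In Section \ref{seccons} we study when and how fast consensus forms. In Section \ref{secconv} we determine where it forms, and we discuss what happens outside the window.

\section{Consensus formation}\label{seccons}

This section describes the size of the swarm. The following assumption is in force throughout the paper.

\begin{assu}\label{aslip}
The function $\EE:\Gamma\to\RR$ is Lipschitz continuous and not constant.
\end{assu}

In local coordinates \eqref{cbo} has Lipschitz coefficients. Since $\Gamma$ is compact, there is a unique global solution $\VV_t=(V_t^i)_{i\in[N]}$, and it is a strong Markov process; for hypersurfaces see \cite[Theorem 2.1]{FHPS1}. The initial configuration is deterministic unless stated otherwise. We rescale time so that $\sigma^2=2$ and $\lambda=\kappa$. With $a_i=|V^i-m|^2$, the generator and its quadratic form are
\[
\LL F=\sum_i\big(a_i\Delta_iF-\kappa(V^i-m)\cdot\nabla_iF\big)\,,\qquad \QQ(F)=\sum_ia_i|\nabla_iF|^2\,,
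\]
where $\nabla_i$ and $\Delta_i$ act on $\Gamma$ in the $i$-th variable. Thus $\LL e^F=e^F(\LL F+\QQ(F))$. We write
\[
\overline V=\frac1N\sum_iV^i\,,\qquad Y_i=V^i-\overline V\,,\qquad S=\sum_i|Y_i|^2\,,\qquad A=\sum_ia_i\,,
\]
and $\tau_s=\inf\{t\geq0:S_t\leq s\}$. We have $|V^i-V^j|^2\leq2S$ and, because $m$ is a convex combination of the particles,
\begin{equation}\label{AS}
|m-\overline V|^2\leq S\,,\qquad S\leq A=S+N|m-\overline V|^2\leq(N+1)S\,.
\end{equation}
The positive constants $c,C$, and those in $O(\cdot)$, may change from line to line. They may depend on $\Gamma,\EE,N,\kappa$ and on the levels and accuracies fixed in a statement. They never depend on $\alpha$ or on the configuration.

\subsection{Estimates for the spread of the particles}

\begin{lemma}\label{lemquad}
Let $(r_{ij})$ be a symmetric positive semidefinite $N\times N$ matrix whose rows sum to zero. Put $R=\sum_{i,j}r_{ij}V^i\cdot V^j$ and $A_R=\sum_ir_{ii}a_i$, and assume $R\geq cS$. Then on $\{S>0\}$
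\begin{equation}\label{quad}
\frac12\LL\log R=-\kappa+n\frac{A_R}R-\frac12\QQ(\log R)+O(\sqrt S)\,,\qquad \QQ(\log R)\leq4\frac{A_R}R\leq C\,.
\end{equation}
\end{lemma}

\begin{proof}
The Euclidean gradient of $R$ in $V^i$ is $g_i=2\sum_jr_{ij}Y_j=O(\sqrt S)$. It satisfies $\sum_i(V^i-m)\cdot g_i=2R$ and, by the Cauchy--Schwarz inequality, $|g_i|^2\leq4r_{ii}R$. Since $\nabla_iR=P(V^i)g_i$, the bound on $\QQ$ follows. Next, $\Delta_iR=2nr_{ii}+H(V^i)\cdot g_i$. For $u,v\in\Gamma$ one has $|(I-P(v))(v-u)|\leq C|v-u|^2$, so
\begin{equation}\label{normal}
|(I-P(V^i))(V^i-m)|+|(I-P(V^i))Y_i|\leq CS\,.
\end{equation}
Therefore $\LL R=2nA_R-2\kappa R+O(S^{3/2})$. We conclude with $\LL\log R=\LL R/R-\QQ(\log R)$.
\end{proof}

For $R=S$ we have $g_i=2Y_i$ and $A_S=(1-1/N)A$. By \eqref{normal},
\begin{align}
\QQ(\log S)&=\frac4{S^2}\sum_ia_i|Y_i|^2+O(\sqrt S)\,,\label{QS}\\
\frac12\LL\log S&=-\kappa+n\Big(1-\frac1N\Big)\frac AS-\frac2{S^2}\sum_ia_i|Y_i|^2+O(\sqrt S)\,,\label{LS}
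\end{align}
while \eqref{quad} gives
\begin{equation}\label{LSlow}
\frac12\LL\log S\geq-\kappa+\kappa_0\frac AS-C\sqrt S\,.
\end{equation}
The drift and diffusion coefficients of $\log S_t$ are bounded, so $S_t>0$ for all $t$ if $S_0>0$.

The noise in $\log S$ is also nondegenerate. Choose $i$ with $|Y_i|^2\geq S/N$. As $\sum_jY_j=0$, there is $j$ with $Y_j\cdot Y_i\leq-|Y_i|^2/N$. Then $|Y_j|\geq|Y_i|/N$ and $|V^i-V^j|\geq|Y_i|$, so one of $a_i,a_j$ is at least $|Y_i|^2/4$. Hence
\begin{equation}\label{Qlow}
\QQ(\log S)\geq N^{-4}-C\sqrt S\,.
\end{equation}
Finally, if $N=2$, then $a_1=2Sw_2^2$ and $a_2=2Sw_1^2$. With $z=w_1^2+w_2^2\in[\frac12,1]$ we get
\begin{equation}\label{two}
\frac12\LL\log S=-\kappa+(n-2)z+O(\sqrt S)\,,\qquad \QQ(\log S)=4z+O(\sqrt S)\,.
\end{equation}

\subsection{Hitting probabilities}

A particle close to $m$ hardly moves, so the system is not uniformly elliptic. However, two separated particles cannot both be close to $m$, and this is enough for the next lemma.

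\begin{lemma}\label{lemhit}
Let $U\subset\Gamma$ be a nonempty open set and let $s>0$. There are $T,c>0$, depending on $U$ and $s$ but not on $\alpha$, such that
\begin{itemize}
\item[(i)] if $S_0\geq s$, some particle visits $U$ by time $T$ with probability at least $c$;
\item[(ii)] $\PP(\tau_s\leq T)\geq c$ for every initial configuration.
\end{itemize}
\end{lemma}

\begin{proof}
$\bullet$ \textit{Step 1:} Let $\mathcal U\subset\Gamma^N$ be an open target set, with hitting time $\tau_{\mathcal U}$. Let $G$ be a smooth function on an open subset of $\Gamma^N$ such that $K=\{G\geq0\}$ is compact. Suppose that at each point of $K\setminus\mathcal U$
\begin{equation}\label{twopoint}
\mbox{there are $i,j$ with }\quad V^i\neq V^j\,,\quad\nabla_iG\neq0\,,\quad\nabla_jG\neq0\,.
\end{equation}
Then $\sum_i|V^i-u|^2|\nabla_iG|^2$ is positive for $\VV\in K\setminus\mathcal U$ and $u$ in the convex hull of $\Gamma$. By compactness, $\QQ(G)\geq c$ on $K\setminus\mathcal U$ for all $\alpha$. Also $|\LL G|\leq C$ on $K$. For a large integer $k$ we therefore have, on $K\setminus\mathcal U$,
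\[
\LL G^k=G^{k-2}\big(k(k-1)\QQ(G)+kG\LL G\big)\geq G^k\,.
\]
Thus $e^{-t}G^k(\VV_t)$ is a submartingale until $G$ vanishes or $\mathcal U$ is hit. Optional stopping gives
\[
G(\VV_0)^k\leq\big(\max_KG\big)^k\big(e^{-T}+\PP(\tau_{\mathcal U}\leq T)\big)\,.
\]
For large $T$, this bounds $\PP(\tau_{\mathcal U}\leq T)$ from below in a neighborhood of any configuration where $G>0$.

The sets of initial configurations in (i) and (ii) are compact. So it suffices to construct, for each such configuration $\VV_0\notin\mathcal U$, a function $G$ as above with $G(\VV_0)>0$. We use that the diffeomorphisms of a connected manifold of dimension at least two act transitively on tuples of distinct points \cite{MV}.

$\bullet$ \textit{Step 2:} For (i), let $\mathcal U$ be the set of configurations with a particle in $U$. We may assume $V_0^1\neq V_0^2$. Take small disjoint geodesic balls $U_1,U_2\subset U$ with centers $u_1,u_2$ and radius $r$. Choose a diffeomorphism $h$ that fixes $u_1,u_2$ and sends $V_0^i$ to a point at distance $r/2$ from $u_i$, for $i=1,2$. On the set where $h(V^1)\in U_1$ and $h(V^2)\in U_2$, put
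\[
G=\tfrac34r^2-d_\Gamma(h(V^1),u_1)^2-d_\Gamma(h(V^2),u_2)^2\,.
\]
On this set $V^1\neq V^2$, and for $i=1,2$ the gradient $\nabla_iG$ vanishes only if $V^i=u_i\in U$. Hence \eqref{twopoint} holds.

$\bullet$ \textit{Step 3:} For (ii), let $\mathcal U=\{S<s\}$. A diffeomorphism moves all the points $V_0^i$ into one coordinate ball. Hence they lie in the domain of a chart $\psi$ onto $\RR^n$ whose inverse is Lipschitz. Write $x_i=\psi(V^i)$, let $\bar x$ be the mean of the $x_i$, and put
\[
G=M-\sum_i|x_i-\bar x|^2-\zeta\sum_i|x_i|^2\,,\qquad0<\zeta\leq1\,.
\]
Here $M$ is chosen, independently of $\zeta$, so that $G(\VV_0)>0$. We have $\nabla_iG=0$ exactly when $x_i=x_*:=\bar x/(1+\zeta)$.

Suppose \eqref{twopoint} fails at a point of $K$. Then either all particles coincide, or $j$ of them sit at one point $x$ and the other $N-j$ sit at $x_*$, with $0<j<N$. In the second case $j(x-x_*)=N\zeta x_*$ and $\zeta|x_*|^2\leq M$, so $|x-x_*|\leq N\sqrt{\zeta M}$. In both cases $S\leq C\zeta$. For small $\zeta$ the point thus belongs to $\mathcal U$, as required.
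\end{proof}

\begin{lemma}\label{lemtime}
There is $k>0$ such that, for every initial configuration,
\begin{equation}\label{timebound}
\BE[\tau_s]\leq Cs^{-k}\log(1/s)\qquad\mbox{for }0<s\leq1/2\,.
\end{equation}
If $N=2$ and $n-3<\kappa<n-2$, one can take $k<1/2$.
\end{lemma}

\begin{proof}
We have $\LL S^{-k}=kS^{-k}(k\QQ(\log S)-\LL\log S)$. By \eqref{Qlow}, for $k$ large and $s_1$ small,
\begin{equation}\label{subS}
\LL S^{-k}\geq cS^{-k}\qquad\mbox{on }\{0<S\leq s_1\}\,.
\end{equation}
In the two-particle case choose $n-2-\kappa<2k<1$. By \eqref{two},
\[
k\QQ(\log S)-\LL\log S=2\big(\kappa-(n-2-2k)z\big)+O(\sqrt S)\,.
\]
Since $z\leq1$, inequality \eqref{subS} holds again.

Let $s<S_0\leq s_1/2$, and stop the submartingale $e^{-ct}S_t^{-k}$ when $S_t$ leaves $(s,s_1)$. This gives
\[
(s_1/2)^{-k}\leq s_1^{-k}+s^{-k}\big(e^{-cT}+\PP(\tau_s\leq T)\big)\,.
\]
So $\PP(\tau_s\leq C\log(1/s))\geq cs^k$. By Lemma \ref{lemhit}(ii), the same bound holds from every configuration, with other constants. Iterating it by the Markov property proves \eqref{timebound}.
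\end{proof}

\subsection{Emergence of consensus}

We say that \emph{consensus forms} if all particles converge to a common point $V_\infty$ and $S_t$ tends to zero exponentially fast.

\begin{lemma}\label{lemtrap}
Suppose that $\LL\log S\leq-c_0<0$ on $\{0<S\leq s\}$. There are $r,C>0$, depending on $c_0$ but not on $s$ or $\alpha$, such that with probability at least $1-(S_0/s)^r-C\sqrt s$ consensus forms and $\sup_{t,i}|V_t^i-V_0^i|\leq s^{1/4}$.
\end{lemma}

\begin{proof}
We may assume $0<S_0<s$. Put $c=c_0/2$. Since $\QQ(\log S)\leq C$, for small $r$ we have $\LL S^r\leq-rcS^r$ on $\{0<S\leq s\}$. Let $\tau$ be the first time that $S_t\geq se^{-ct}$. Up to $\tau$, the process $e^{rct}S_t^r$ is a supermartingale, so $\PP(\tau<\infty)\leq(S_0/s)^r$.

Before $\tau$, the drift and diffusion coefficients of each particle are bounded by $C\sqrt s\,e^{-ct/2}$. Hence $V^i_{t\wedge\tau}$ converges almost surely, and Doob's inequality gives $\BE\sup_t|V^i_{t\wedge\tau}-V^i_0|^2\leq Cs$. Markov's inequality finishes the proof.
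\end{proof}

\begin{theorem}\label{thmcons}
\begin{itemize}
\item[(i)] Let $\kappa>\kappa_-$. For all large $\alpha$, consensus forms almost surely from every initial configuration. Moreover, fix $\beta>2$. If $\alpha$ is large and $S_0\leq\alpha^{-\beta}$, then $\sup_{t,i}|V_t^i-V_0^i|\leq\alpha^{-1/2}$ with probability at least $1-C\alpha^{-c}$.
\item[(ii)] Let $\kappa\leq\kappa_0$ and $S_0>0$. Then $\PP(S_t\to0)=0$ for every $\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose $\alpha\sqrt S\leq1$. Since $\EE$ is Lipschitz, $|w_i-1/N|\leq C\alpha\sqrt S$. Hence $|m-\overline V|\leq C\alpha S$ and $a_i=|Y_i|^2+O(\alpha S^{3/2})$. Using $\sum_i|Y_i|^4\geq S^2/N$ in \eqref{LS}, we obtain
\[
\frac12\LL\log S\leq-\kappa+n-\frac{n+2}N+C\alpha\sqrt S=-(\kappa-\kappa_-)+C\alpha\sqrt S\,.
\]
For large $\alpha$, Lemma \ref{lemtrap} therefore applies with $s=\alpha^{-1-\beta/2}$, which proves the second claim.

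By Lemma \ref{lemtime}, $\tau_{\alpha^{-3}}$ is almost surely finite. So consensus forms with probability at least $1/2$ from every configuration. This event is invariant under time shifts, so its conditional probability given the past up to time $t$ is always at least $1/2$. By L\'evy's zero-one law it has probability one.

(ii) By \eqref{AS} and \eqref{LSlow}, $\LL\log S\geq-C\sqrt S$. Together with \eqref{Qlow}, this gives $\LL\sqrt S\geq c\sqrt S$ for $S\leq s_1$, if $s_1$ is small. For a suitable $C'$, the process $\log S_t+C'\sqrt{S_t}$ is thus a local submartingale while $S_t<s_1$, and it is bounded above. Start it at any integer time and stop it as soon as $S_t\geq s_1$. The stopped process has a finite limit almost surely, which excludes $S_t\to0$.
\end{proof}

\section{Convergence to global minimizers}\label{secconv}

We now follow the best value in the swarm,
\[
b_t=\min_{i\in[N]}\EE(V_t^i)\,.
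\]
We show that it comes close to $\UE$ before the swarm collapses, and that it stays there. The first fact uses the absence of plateaus.

\begin{assu}\label{asnull}
For every $y>\UE$, the level set $\{\EE=y\}$ has zero volume in $\Gamma$.
\end{assu}

We quantify this assumption by
\[
\mu(\delta)=\sup_{y\in\RR}\vol\{v\in\Gamma:\ \EE(v)>\UE,\ |\EE(v)-y|\leq\delta\}\,.
\]
A finite measure on $\RR$ without atoms has a uniformly continuous distribution function, so $\mu(\delta)\to0$ as $\delta\to0$. The pigeonhole principle gives $\mu(\delta)\geq c\delta$ for $\delta\leq1$.

We call $y$ a \emph{regular value} if $\EE$ is $\mathcal C^2$ in a neighborhood of $\{\EE=y\}$ and $\nabla\EE\neq0$ on that set. For general $N$, the second fact uses the following condition.

\begin{assu}\label{asreg}
There are regular values $y>\UE$ arbitrarily close to $\UE$.
\end{assu}

By Sard's theorem, this holds whenever $\EE$ is of class $\mathcal C^n$ outside its set of minimizers. Both assumptions hold for smooth Morse functions, for which $\mu(\delta)\leq C\delta$. They also hold for nonconstant analytic functions on analytic manifolds, and for the Ackley function on the sphere used in Ref.~\cite{FHPS1}.

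\subsection{Exploration of the manifold}

For $\delta>0$ let $\mathcal T_\delta=\{\min_ia_i>\delta S\}$. Outside this set the consensus point is close to one of the particles. The next lemma shows that a small swarm then tends to expand, no matter which particle it is.

\begin{lemma}\label{lemlyap}
Let $\kappa<\kappa_+$. There are $p,\delta,s_0>0$ and a smooth function $\Psi$ on $\{S>0\}$, all independent of $\alpha$, such that $cS^{-p}\leq\Psi\leq CS^{-p}$ and
\begin{equation}\label{lyap}
\LL\Psi\leq-c\Psi+C\one_{\{S\geq s_0\}}+C\Psi\one_{\mathcal T_\delta}\,.
\end{equation}
If $\kappa<\kappa_0$, the last term can be omitted.
\end{lemma}

\begin{proof}
$\bullet$ \textit{Step 1:} It suffices to find $\Phi$ such that $\Phi-\log S$, $\LL\Phi$ and $\QQ(\Phi)$ are bounded and
\begin{equation}\label{Phi}
\LL\Phi\geq c\qquad\mbox{on }\{0<S<s_0\}\setminus\mathcal T_\delta\,.
\end{equation}
Indeed, $\Psi=e^{-p\Phi}$ satisfies $\LL\Psi=p\Psi(p\QQ(\Phi)-\LL\Phi)$, and \eqref{lyap} follows for small $p$. If $\kappa<\kappa_0$, then by \eqref{LSlow} the function $\Phi=\log S$ satisfies $\LL\Phi\geq c$ for all small $S$. This proves the last assertion.

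In general, outside $\mathcal T_\delta$ there is an index $k$ with $a_k\leq\delta S$. For $\delta\leq1$ we get $|Y_k|^2\leq|m-\overline V|^2+3\sqrt\delta\,S$, and \eqref{AS} gives
\begin{equation}\label{leader}
S+N|Y_k|^2\leq(1+3N\sqrt\delta)A\,.
\end{equation}
If $N=2$, the left-hand side equals $2S$. Then \eqref{LSlow} shows that $\Phi=\log S$ satisfies \eqref{Phi} for small $\delta$ and $s_0$.

$\bullet$ \textit{Step 2:} Let $N\geq3$, and let $q$ attain the maximum defining $h_N$. For $\zeta>0$ define
\[
R_j=|Y_j|^2+\zeta S\,,\qquad M=-\frac1q\log\sum_jR_j^{-q}\,,\qquad\nu_j=\frac{R_j^{-q}}{\sum_lR_l^{-q}}\,.
\]
Applying $\LL$ to $e^{-qM}=\sum_jR_j^{-q}$ gives
\[
\LL M=q\QQ(M)+\sum_j\nu_j\big(\LL\log R_j-q\QQ(\log R_j)\big)\,.
\]
Moreover $\QQ(M)\leq\sum_j\nu_j\QQ(\log R_j)$ by convexity. Lemma \ref{lemquad} applies to each $R_j$, so $M-\log S$, $\LL M$ and $\QQ(M)$ are bounded. The diagonal coefficients of $R_j$ are at least $N^{-2}$, so $A_{R_j}\geq A/N^2$. Hence \eqref{quad} yields
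\[
\frac12\LL M\geq-\kappa+(n-2-2q)\frac A{N^2}\sum_j\frac{\nu_j}{R_j}-C_\zeta\sqrt S\,.
\]
By the inequality between power means, for every index $k$,
\[
\sum_j\frac{\nu_j}{R_j}=\frac{\sum_jR_j^{-q-1}}{\sum_jR_j^{-q}}\geq\Big(\frac1N\sum_jR_j^{-q}\Big)^{1/q}\geq\frac{N^{-1/q}}{R_k}\,.
\]
With $\kappa_1=h_N/N$ we conclude that
\begin{equation}\label{LM}
\frac12\LL M\geq-\kappa+\kappa_1\frac A{NR_k}-C_\zeta\sqrt S\,.
\end{equation}

$\bullet$ \textit{Step 3:} Recall that $\kappa_+=\kappa_0+\kappa_1$, and put $\Phi=(\kappa_0\log S+\kappa_1M)/\kappa_+$. Outside $\mathcal T_\delta$ we combine \eqref{LSlow}, \eqref{LM}, the Cauchy--Schwarz inequality and \eqref{leader}:
\begin{align*}
\frac12\LL\Phi+\kappa+C_\zeta\sqrt S&\geq\frac A{\kappa_+}\Big(\frac{\kappa_0^2}S+\frac{\kappa_1^2}{NR_k}\Big)\\
&\geq\frac{\kappa_+A}{S+NR_k}\geq\frac{\kappa_+}{1+3N\sqrt\delta+N\zeta}\,.
\end{align*}
Choosing first $\delta$ and $\zeta$, and then $s_0$, small enough gives \eqref{Phi}.
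\end{proof}

From now on $p$ denotes the exponent of Lemma \ref{lemlyap}. For $y>\UE$, let $\tau^y=\inf\{t\geq0:b_t<y\}$.

\begin{lemma}\label{lemfind}
Let $y>\UE$ and $S_0>0$. If $\kappa<\kappa_+$ and Assumption \ref{asnull} holds, then for all large $\alpha$
\begin{equation}\label{find}
\PP\big(\tau^y\geq\tau_{\alpha^{-2}}\big)\leq CS_0^{-p}\mu(1/\alpha)^c\,.
\end{equation}
If $\kappa<\kappa_0$, then $\BE[\tau^y]\leq CS_0^{-p}$, even without Assumption \ref{asnull}.
\end{lemma}

\begin{proof}
$\bullet$ \textit{Step 1:} We apply Lemma \ref{lemhit}(i) with $U=\{\EE<y\}$ and $s=s_0$, and call its constants $T_0,c_0$. Cover the times at which $S_t\geq s_0$ by successive intervals of length $T_0$, each beginning at the first such time not yet covered. By the strong Markov property, in each interval $U$ is visited with conditional probability at least $c_0$. Thus
\begin{equation}\label{occ}
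\BE\int_0^{\tau^y}\one_{\{S_t\geq s_0\}}dt\leq T_0/c_0\,.
\end{equation}
If $\kappa<\kappa_0$, the bound on $\BE[\tau^y]$ follows from \eqref{lyap}, \eqref{occ}, the inequality $\Psi\geq c$ and Dynkin's formula.

$\bullet$ \textit{Step 2:} We show that little time is spent in $\mathcal T_\delta$. Consider a configuration in $\mathcal T_\delta$, and let $k$ be a best particle. Then
\[
\sqrt{\delta S}<|V^k-m|\leq(1-w_k)\sqrt{2S}\,,
\]
so some $j\neq k$ has $w_j\geq c$. By \eqref{mean}, $|\EE(V^j)-\EE(V^k)|\leq C/\alpha$. Before $\tau^y$, the pair $(V^j,V^k)$ therefore lies in
\[
\Sigma=\{(u,v)\in\Gamma^2:\ \EE(u)\geq y,\ \EE(v)\geq y,\ |\EE(u)-\EE(v)|\leq C/\alpha\}\,,
\]
whose volume is at most $C\mu(1/\alpha)$.

Cover $\Gamma$ by finitely many small coordinate patches, whose coordinate maps extend to smooth maps $\Gamma\to\RR^n$ and are nondegenerate on the closed patches. For two such maps $\varphi,\varphi'$, the process $(\varphi(V_t^j),\varphi'(V_t^k))$ is an It\^o process in $\RR^{2n}$ with coefficients bounded independently of $\alpha$. Suppose that the two particles lie in the corresponding patches, that $\VV_t\in\mathcal T_\delta$, and that $S_t\geq s$, where $s\leq1$. Then the determinant of the diffusion matrix is at least $c(a_ja_k)^n\geq cs^{2n}$. We apply Theorem \ref{thmkrylov} to the indicator of the image of $\Sigma$ in these patches, and sum over pairs of indices, patches and unit time intervals. For $T\geq1$ this gives
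\begin{equation}\label{ties}
\BE\int_0^\tau\one_{\mathcal T_\delta}(\VV_t)dt\leq CTs^{-1}\mu(1/\alpha)^{\frac1{2n+1}}\,,\qquad\tau:=\tau^y\wedge\tau_s\wedge T\,.
\end{equation}

$\bullet$ \textit{Step 3:} Define $s$ and $T$ by $s^{2p+1}=\mu(1/\alpha)^{1/(2n+1)}$ and $T=s^{-p}$. For large $\alpha$ we have $\alpha^{-2}<s<1$, because $c/\alpha\leq\mu(1/\alpha)\to0$. We may assume $S_0>s$, since otherwise \eqref{find} is trivial. Up to time $\tau$ we have $c\leq\Psi\leq Cs^{-p}$. Dynkin's formula with \eqref{lyap}, \eqref{occ} and \eqref{ties} gives
\begin{equation}\label{dynkin}
\BE[\Psi(\VV_\tau)]+c\,\BE[\tau]\leq CS_0^{-p}+C+CTs^{-p-1}\mu(1/\alpha)^{\frac1{2n+1}}\leq CS_0^{-p}\,.
\end{equation}
Consequently $\PP(\tau=\tau_s)+\PP(\tau=T)\leq CS_0^{-p}s^p$. Outside these two events $\tau^y<\tau_s\leq\tau_{\alpha^{-2}}$, which proves \eqref{find}.
\end{proof}

\subsection{Persistence of the best value}

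For finite $\alpha$ the best particle keeps moving, so $b_t$ is not monotone. We first show that it needs an exponentially long time to cross a band of regular values upwards.

\begin{lemma}\label{lembarrier}
Let $y>\UE$ be a regular value and let $\eta>0$ be small enough. If $b_0\leq y$ and $\alpha$ is large, then for all $T>0$
\[
\PP\Big(\sup_{t\leq T}b_t\geq y+\eta\Big)\leq C(1+T)e^{-c\alpha}\,.
\]
\end{lemma}

\begin{proof}
For small $\eta$, the function $\EE$ is $\mathcal C^2$ near $\{|\EE-y|\leq3\eta\}$ and $|\nabla\EE|\geq g>0$ on this set. Let $\chi$ be smooth and nondecreasing, equal to the identity on $[y,y+2\eta]$, and constant on each of $(-\infty,y-\eta]$ and $[y+3\eta,\infty)$. Then $f=\chi\circ\EE$ belongs to $\mathcal C^2(\Gamma)$. Put
\[
Z=\sum_ie^{-\alpha f(V^i)}\,,\qquad\pi_i=\frac{e^{-\alpha f(V^i)}}Z\,,\qquad G=Z^{-\theta}\,,\qquad\theta=\frac{g^2}{4N\|\nabla f\|_\infty^2}\,.
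\]
Writing $\nabla f_i$ and $\Delta f_i$ for the values at $V^i$, we compute
\begin{align}\label{LG}
\frac{\LL G}{\theta G}={}&-\alpha^2\sum_i\pi_i\big(1-(1+\theta)\pi_i\big)a_i|\nabla f_i|^2\notag\\
&+\alpha\sum_i\pi_ia_i\Delta f_i-\kappa\alpha\sum_i\pi_i(V^i-m)\cdot\nabla f_i\,.
\end{align}
In particular, $\LL G\leq C\alpha^2G$ everywhere.

Now let $y\leq b\leq y+\eta$. A particle with $\EE(V^i)>y+2\eta$ has $\pi_i,w_i\leq e^{-\alpha\eta}$. At every other particle, $f=\EE$ and $|\nabla f_i|\geq g$. Hence $\pi_i=w_i+O(e^{-\alpha\eta})$ for all $i$. Introduce the weighted variance
\[
D=\sum_iw_ia_i=\frac12\sum_{i,j}w_iw_j|V^i-V^j|^2\,.
\]
Since $\nabla f:\Gamma\to\RR^d$ is Lipschitz,
\[
\sum_iw_i(V^i-m)\cdot\nabla f_i=\frac12\sum_{i,j}w_iw_j(V^i-V^j)\cdot(\nabla f_i-\nabla f_j)=O(D)\,.
\]
Let $w_k$ be the largest weight. From $w_k(V^k-m)=-\sum_{i\neq k}w_i(V^i-m)$ we get $w_k^2a_k\leq(1-w_k)\sum_{i\neq k}w_ia_i$. As $w_k\geq1/N$, it follows that $D\leq N\sum_{i\neq k}w_ia_i$. Since $w_i\leq1/2$ for $i\neq k$,
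\[
\sum_iw_i(1-w_i)a_i\geq\frac D{2N}\,.
\]
Inserting these estimates into \eqref{LG}, we find for large $\alpha$
\[
\frac{\LL G}{\theta G}\leq-\frac{g^2}{4N}\alpha^2D+C\alpha D+C\alpha^2e^{-\alpha\eta}\leq C\alpha^2e^{-\alpha\eta}\,.
\]

We have $G\leq e^{\theta\alpha y}$ when $b\leq y$, and $G\leq e^{\theta\alpha(y+\eta)}$ when $b\leq y+\eta$. So until $b$ reaches $y+\eta$,
\[
\LL G\leq C\alpha^2e^{\theta\alpha(y+\eta)}\big(e^{-\theta\alpha\eta}+e^{-\alpha\eta}\big)\,.
\]
At that time $G\geq N^{-\theta}e^{\theta\alpha(y+\eta)}$, whereas initially $G\leq e^{\theta\alpha y}$. Dynkin's formula completes the proof.
\end{proof}

For two particles no smoothness is needed, at the price of a shorter time horizon. The reason is that, once the drift is removed, the system is a time change of two independent reversible diffusions.

\begin{lemma}\label{lemtwo}
Let $N=2$, $y\in\RR$ and $\eta>0$. There is $c>0$ such that, if $b_0\leq y$ and $\alpha$ is large,
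\[
\PP\Big(\sup_{t\leq c\alpha}b_t\geq y+\eta\Big)\leq e^{-c\alpha}\,.
\]
\end{lemma}

\begin{proof}
We may assume $S_0>0$ and $\EE(x)\leq y$, where $x=V_0^1$.

$\bullet$ \textit{Step 1:} Let $\PP^0$ be the law of the system with $\kappa=0$. The drift $-\kappa P(V^i)(V^i-m)$ is the diffusion coefficient applied to a vector of norm at most $\kappa$. By Girsanov's theorem and the Cauchy--Schwarz inequality, $\PP(\mathcal A)\leq e^{CT}\PP^0(\mathcal A)^{1/2}$ for events $\mathcal A$ determined by time $T$. It thus suffices to prove
\begin{equation}\label{driftless}
\PP^0\Big(\sup_{t\leq\alpha}b_t\geq y+\eta\Big)\leq Ce^{-c\alpha}\,.
\end{equation}

Put $\omega=e^{-\alpha\EE}$. Let $W^1,W^2$ be independent Brownian motions on $\Gamma$ with generator $\Delta_\Gamma$, started at $V_0^1,V_0^2$. Let $X^i$ be the time change of $W^i$ with generator $\omega^{-2}\Delta_\Gamma$, so that
\[
X^i_s=W^i\Big(\int_0^s\omega^{-2}(X^i_r)dr\Big)\,.
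\]
The measure $\omega^2\vol$ is invariant for $X^i$. Since $a_1=w_2^2|V^1-V^2|^2$ and $a_2=w_1^2|V^1-V^2|^2$, we have the identity
\[
\omega^2(V^1)a_1=\omega^2(V^2)a_2=:\varpi(V^1,V^2)\,.
\]
Run the pair $(X^1,X^2)$ with the common clock $s(t)$ given by $s'=\varpi(X^1_s,X^2_s)$. The resulting process has generator $a_1\Delta_1+a_2\Delta_2$, so by uniqueness its law is $\PP^0$. In this realization
\[
V_t^i=X^i_{s(t)}=W^i(\theta_i(t))\,,\qquad\theta_i(t)=\int_0^ta_i\,dt'\leq C_0t\,,\qquad C_0=\operatorname{diam}(\Gamma)^2\,.
\]

$\bullet$ \textit{Step 2:} The function $u(s,v)=\BE[\omega^{-2}(X^1_s)\mid X_0^1=v]$ is a positive solution of $\partial_su=\omega^{-2}\Delta_\Gamma u$. By invariance, $\int_\Gamma u(s,\cdot)\omega^2\,d\!\vol=\vol(\Gamma)$ for all $s$. Within distance $1/\alpha$ of $x$, the ratio $\omega/\omega(x)$ lies between two positive constants. We rescale space by $\alpha^{-2}$ and time by $s_*=\omega^2(x)\alpha^{-4}$, and apply Theorem \ref{thmharnack}. For $s\geq s_*$ we obtain
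\[
u(s,x)\leq C\inf_{d_\Gamma(v,x)<\alpha^{-2}}u(s+s_*,v)\leq C\alpha^{2n}\omega^{-2}(x)\leq C\alpha^{2n}e^{2\alpha y}\,.
\]
Let $J$ be the set of times $s$ at which $\EE(X^2_s)\geq y+\eta/2$ and $\int_0^s\omega^{-2}(X^2_r)dr\leq C_0\alpha$. It depends only on $X^2$, and its measure is at most $C_0\alpha e^{-2\alpha y-\alpha\eta}$. By independence,
\begin{equation}\label{Ibound}
\BE[I]\leq C\alpha^{2n+1}e^{-\alpha\eta}\,,\qquad I:=\int_{J\cap[s_*,\infty)}\omega^{-2}(X^1_s)ds\,.
\end{equation}

$\bullet$ \textit{Step 3:} Outside an event of probability at most $Ce^{-c\alpha}$, the following three statements hold:
\begin{itemize}
\item[1.] $I<1/(2\alpha)$;
\item[2.] $\int_0^{s_*}\omega^{-2}(X^1_s)ds<1/(2\alpha)$;
\item[3.] for $i=1,2$, the oscillation of $\EE(W^i)$ is less than $\eta/4$ on every subinterval of $[0,C_0\alpha]$ of length at most $1/\alpha$.
\end{itemize}
The first follows from \eqref{Ibound}. The second holds if $W^1$ stays within distance $1/\alpha$ of $x$ up to time $C\alpha^{-4}$. The probability of this event and that of the third statement are controlled by the Gaussian tail bound for Brownian increments, with a union bound over $O(\alpha^2)$ intervals for the third. By the first two statements,
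\begin{equation}\label{clock}
\int_0^\alpha a_1\one_{\{\EE(V_t^2)\geq y+\eta/2\}}dt<\frac1\alpha\,.
\end{equation}

Suppose that nevertheless $b_{t_2}\geq y+\eta$ for some $t_2\leq\alpha$. Let $t_1$ be the last time before $t_2$ at which $b=y+\eta/2$. By \eqref{clock}, $\theta_1(t_2)-\theta_1(t_1)<1/\alpha$. The third statement then gives $\EE(V^1)>y+3\eta/4$ throughout $[t_1,t_2]$. So $\EE(V^2_{t_1})=y+\eta/2$, and the second particle is the better one until its value reaches $y+3\eta/4$. During that time $a_2\leq a_1$, so $\theta_2$ increases by less than $1/\alpha$. This contradicts the third statement and proves \eqref{driftless}.
\end{proof}

\subsection{Global convergence}

We can now state and prove the main result.

\begin{theorem}\label{thmmain}
Let Assumptions \ref{aslip} and \ref{asnull} hold, let $N\geq2$, and let
\[
\kappa_-<\frac{2\lambda}{\sigma^2}<\kappa_+\,,
\]
with $\kappa_\pm$ as in \eqref{thresholds}. Suppose that either
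\begin{itemize}
\item[(a)] Assumption \ref{asreg} holds, or
\item[(b)] $N=2$ and $2\lambda/\sigma^2>n-3$.
\end{itemize}
For every $\varepsilon>0$ there are $\alpha_0,p,c,C>0$ with the following property. For all $\alpha\geq\alpha_0$ and every initial configuration with $S_0>0$, the solution of \eqref{cbo} almost surely forms a consensus $V_\infty$, and
\begin{equation}\label{main}
\PP\Big(\max_{i\in[N]}\EE(V_t^i)\leq\UE+\varepsilon\ \mbox{ for all }t\geq\alpha^C\Big)\geq1-CS_0^{-p}\mu(1/\alpha)^c\,.
\end{equation}
In particular, the distance from $V_\infty$ to the set of global minimizers tends to zero in probability as $\alpha\to\infty$.
\end{theorem}

\begin{proof}
Consensus forms almost surely by Theorem \ref{thmcons}(i). Choose $y>\UE$ and $\eta>0$ with $y+2\eta\leq\UE+\varepsilon$, and let $k$ be as in Lemma \ref{lemtime}.

In case (a), we take $y$ and $\eta$ as in Lemma \ref{lembarrier} and put $\beta=3$ and $T=\alpha^{3k+1}$. In case (b), we take $k<1/2$, choose $\beta\in(2,1/k)$, and let $T=c\alpha$ be the time horizon of Lemma \ref{lemtwo}. In both cases put $\tau_*=\tau_{\alpha^{-\beta}}$, and consider four events.
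\begin{itemize}
\item[1.] $\tau^y<\tau_*$. By Lemma \ref{lemfind}, this fails with probability at most $CS_0^{-p}\mu(1/\alpha)^c$.
\item[2.] $\tau_*\leq T$. By Lemma \ref{lemtime}, this fails with probability at most $CT^{-1}\alpha^{\beta k}\log\alpha\leq C\alpha^{-c}$.
\item[3.] If $\tau^y<\infty$, then $b_t<y+\eta$ on $[\tau^y,\tau^y+T]$. By the strong Markov property and Lemma \ref{lembarrier} or \ref{lemtwo}, this fails with probability at most $Ce^{-c\alpha}$.
\item[4.] After $\tau_*$, every particle stays within $\alpha^{-1/2}$ of its position at $\tau_*$. By Theorem \ref{thmcons}(i), this fails with probability at most $C\alpha^{-c}$.
\end{itemize}
On the intersection of these events, $b_{\tau_*}<y+\eta$ and $S_{\tau_*}\leq\alpha^{-2}$. Hence, for large $\alpha$, all $i$ and all $t\geq T$,
\[
\EE(V_t^i)\leq y+\eta+C\alpha^{-1/2}\leq\UE+\varepsilon\,.
\]
Since $\mu(1/\alpha)\geq c/\alpha$ and $S_0\leq C$, the four failure probabilities add up to the bound in \eqref{main}. The last assertion follows because $\mu(1/\alpha)\to0$, $\EE$ is continuous and $\Gamma$ is compact.
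\end{proof}

\begin{remark}
By conditioning, \eqref{informal} holds for any random initial data with $S_0>0$ almost surely. For Morse functions the failure probability in \eqref{main} decays as a power of $\alpha$. By \eqref{dynkin}, the time needed to find the sublevel set is bounded in probability as $\alpha\to\infty$. Only the wait for the collapse grows with $\alpha$.
\end{remark}

\begin{remark}
The window is nonempty exactly when $h_N>2N-4$. For $N=2$ this holds in every dimension $n\geq3$. If $n\geq5N$, the choice $q=\log_2N$ gives
\[
h_N\geq\frac{n-2-2\log_2N}2>2N-2\,,
\]
so the window contains $\kappa=\kappa_0+(2N-2)/N=n(1-1/N)$. This is the value \eqref{choice}. If $\log N=o(n)$, the choice $q=\sqrt{n\log N}$ gives $h_N=(1-o(1))n$. For any given $N$ and any manifold, even of dimension one or two, the dimension requirement can be met by running \eqref{cbo} on $\Gamma\times\mathbb S^j$ with a cost function that ignores the second factor. This preserves all our assumptions on $\EE$.
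\end{remark}

The last theorem describes the behavior on the two sides of the window.

\begin{theorem}\label{thmoutside}
Let Assumption \ref{aslip} hold.
\begin{itemize}
\item[(i)] Let $N=2$ and $\kappa>n-2$. Let $V_0^1,V_0^2$ be i.i.d., with a law whose support contains a point that is not a global minimizer. Then there are $\varepsilon,c>0$ such that, for every $\alpha\geq1$, with probability at least $c$ a consensus forms with $\EE(V_\infty)>\UE+\varepsilon$.
\item[(ii)] Let $N\geq2$ be arbitrary, let $\kappa<\kappa_0$, and let Assumption \ref{asreg} hold. For every $\varepsilon>0$, all large $\alpha$, all $t>0$ and $S_0>0$,
\[
\PP\big(b_t>\UE+\varepsilon\big)\leq CS_0^{-p}\big(t^{-1}+e^{-c\alpha}\big)\,.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{two}, $\LL\log S\leq-(\kappa-n+2)$ for $0<S\leq s_1$, with $s_1$ independent of $\alpha$. Let $v$ be a point of the support with $\EE(v)=\UE+2\varepsilon>\UE$. Fix $s\leq s_1$ so small that $\EE>\UE+\varepsilon$ within distance $2s^{1/4}$ of $v$, and that $C\sqrt s\leq1/4$ in Lemma \ref{lemtrap}. With a positive probability independent of $\alpha$, both particles start within $s^{1/4}$ of $v$ and $(S_0/s)^r\leq1/4$. On this event Lemma \ref{lemtrap} gives the conclusion with conditional probability at least $1/2$.

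(ii) Lemma \ref{lemlyap} gives $\LL\Psi\leq-c\Psi+C$, whence $\sup_t\BE[S_t^{-p}]\leq CS_0^{-p}$. Take $y,\eta$ as in Lemma \ref{lembarrier} with $y+\eta\leq\UE+\varepsilon$, and let $T\leq t$. By Lemma \ref{lemfind} and the Markov property at time $t-T$, the probability that $b\geq y$ throughout $[t-T,t]$ is at most $CS_0^{-p}/T$. Applying Lemma \ref{lembarrier} at the first visit to $\{b<y\}$ in this interval, we get
\[
\PP(b_t>\UE+\varepsilon)\leq CS_0^{-p}T^{-1}+C(1+T)e^{-c\alpha}\,.
\]
It remains to choose $T=\min\{t,e^{c\alpha/2}\}$.
\end{proof}

\begin{remark}
For $N=2$ we have $\kappa_0=\kappa_-=(n-2)/2$ and $\kappa_+=n-2$. Theorems \ref{thmcons}, \ref{thmmain} and \ref{thmoutside} therefore settle every value of $\kappa$ except $n-2$, under Assumptions \ref{asnull} and \ref{asreg}. There is no consensus up to $(n-2)/2$, globally optimal consensus between $(n-2)/2$ and $n-2$, and premature consensus with non-vanishing probability above $n-2$. For general $N$, the left endpoint $\kappa_-$ is within $2$ of the range in which consensus is impossible.
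\end{remark}

\section{Conclusions}

We have shown that the CBO dynamics of Ref.~\cite{FHPS1} converges to global minimizers on every closed connected manifold of dimension at least three, for a fixed small number of particles and a suitable constant noise level. This addresses the convergence problem raised there directly for the particle system. The particles need not sample the neighborhood of a minimizer at the start, because the noise keeps the swarm from collapsing until it has found one.

The result has limits. The constants in \eqref{main} depend on $\Gamma$, $\EE$ and $\varepsilon$, and we do not claim that they are polynomial in the dimension. This cannot be expected for a class of cost functions that includes arbitrarily narrow wells. We have not determined the exact thresholds for $N\geq3$, and we have not treated the endpoint $\kappa=n-2$ for $N=2$ or the dynamics with a fixed time step. For $N\geq3$ it also remains open whether Assumption \ref{asreg} can be removed.

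\section{Appendix}

We state the two estimates quoted in Section \ref{secconv}.

\begin{theorem}[Krylov's estimate, {\cite[Chapter 2, Section 3]{Kr}}]\label{thmkrylov}
Let $dX_t=\mathbf u_tdt+\mathbf v_tdB_t$ be an It\^o process in $\RR^l$ whose coefficients are progressively measurable and bounded by $K$. For every Borel function $g\geq0$,
\[
\BE\int_0^1\big(\det\mathbf v_t\mathbf v_t^T\big)^{\frac1{l+1}}g(X_t)dt\leq C(l,K)\|g\|_{L^{l+1}(\RR^l)}\,.
\]
\end{theorem}

\begin{theorem}[Harnack inequality, \cite{KS}]\label{thmharnack}
Let $u\geq0$ be a classical solution of
\[
\partial_tu=\sum_{i,j}\mathbf a_{ij}\partial_{ij}^2u+\sum_i\mathbf b_i\partial_iu\qquad\mbox{in }(-1,2)\times\{x\in\RR^n:|x|<2\}\,,
\]
with measurable coefficients satisfying $K^{-1}I\leq\mathbf a\leq KI$ and $|\mathbf b|\leq K$. Then
\[
u(0,0)\leq C(n,K)\inf_{|x|<1}u(1,x)\,.
\]
\end{theorem}

\end{document}
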